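# Quantum metrics on group C\*-algebras: cube complexes suffice, rapid decay does not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieffel asked for which groups the Connes metric of a word length induces the weak-\* topology on the state space of the reduced C\*-algebra. We prove that it does for all Coxeter groups and right-angled Artin groups with their standard generators, and for every cocompactly cubulated group with its cubical length. We also construct a finitely generated group with rapid decay for which this fails for every length function. This answers a question of Christ and Rieffel.

## 1. Introduction

Let $\ell$ be a length function on a countable group $G$, vanishing only at $e$, and let $D$ be multiplication by $\ell$ on $\ell^2(G)$. Following Connes [Co], put $L_\ell(f)=\|[D,f]\|$ for $f\in\mathbb C[G]$. Call $\ell$ **metric** if
$$\sup\{|\phi(f)-\psi(f)|:L_\ell(f)\le1\}$$
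metrizes the weak-\* topology on the states of $C_r^*(G)$, so that $C_r^*(G)$ is a compact quantum metric space. By [OR, Prop. 1.3], this holds if and only if
$$\{f\in\mathbb C[G]: f(e)=0,\ L_\ell(f)\le 1\}\quad\text{is totally bounded in operator norm.}\tag{1}$$

Rieffel [Ri] asked which word lengths are metric, and settled the case of $\mathbb Z^d$ using Busemann points. This question motivated Webster and Winchester's study of Busemann points of Cayley graphs [WW].

**Previous results.**

- Word lengths are metric on hyperbolic groups (Ozawa–Rieffel [OR]; see Austad [Au] for more general lengths).
- They are metric on groups of polynomial growth (Christ–Rieffel [CR]).
- The property persists under direct products with finite, abelian or infinite dihedral groups (Austad–Kyed [AK]).
- Klisse [Kl] found the first non-metric word lengths, on $(\mathbb Z/2)\wr F_d$ for $d\ge2$.

None of these results decides even the case of $F_2\times F_2$.

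Hyperbolic groups and groups of polynomial growth have *rapid decay* (RD): $\|f\|\le Cr^s\|f\|_2$ for $f$ supported in the ball of radius $r\ge1$. Under RD, the analogue of (1) for sufficiently high iterated commutators holds [AC]. Christ and Rieffel [CR, §1] asked whether their theorem extends to all groups with RD. Klisse [Kl] asks whether there are counterexamples that have RD or are amenable.

**New results.**

**Theorem A.** *Let $G$ act on a finite-dimensional CAT(0) cube complex $X$, with vertex stabilizers of bounded finite order. Let $d$ be the edge-path metric and $o$ a vertex, and suppose that $\ell(g)=d(o,go)$ has finite balls. Then every length function at bounded distance from $\ell$ is metric.*

The theorem applies to every proper cocompact action on a CAT(0) cube complex. If the action is simply transitive on vertices, $\ell$ is a word length. This covers right-angled Artin groups and simply transitive lattices in products of trees.

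A finitely generated Coxeter group acts properly on a finite-dimensional CAT(0) cube complex, with $\ell$ equal to the Coxeter length [NR]. It is virtually torsion-free, so the stabilizers have bounded order. Hence:

**Corollary.** *The standard word length is metric on every finitely generated Coxeter group and right-angled Artin group, and in particular on every finite product of finitely generated free groups.*

**Theorem B.** *There is a finitely generated group $G$ with rapid decay such that no length function on $G$, or on any countable group containing $G$, is metric. There is also a finitely presented group with no metric length function.*

Section 7 gives a short amenable counterexample. It also shows that the bound on stabilizers in Theorem A cannot be dropped. We do not decide whether being metric can depend on the finite generating set.

To prove Theorem A we take a spectral projection $P$ of an element with bounded commutator. Random sets of hyperplanes yield an equivariant family of positive operators under $P$, which can be thought of as measuring a position in $X$. We show that two such measurements give nearby answers, and that this forces the trace of $P$ to be large. Theorem B uses expanders, on which every Lipschitz function has bounded variance.

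## 2. Conventions

Conjugation by $x\mapsto x^{-1}$ fixes $D$ and turns $f\in\mathbb C[G]$ into the operator with kernel $f(x,y)=f(x^{-1}y)$. We use this picture throughout. These operators commute with the left translations $\lambda_g$. They generate a von Neumann algebra $M$ with trace $\tau(a)=a(e,e)$, and $\|a\|_2=\|a\delta_e\|$. We write $\operatorname{Tr}$ for the usual trace on $\ell^2(G)$. Constants in $\lesssim$ and $O(\cdot)$ depend only on the group and action under discussion.

The following is the standard centroid argument for RD; compare [ChR, Sa]. Here $\ell$ may vanish on a subgroup.

**Lemma 1.** *Let $f_1,f_2,f_3\in\mathbb C[G]$ have nonnegative coefficients. Then $\tau(f_1f_2f_3)$ is the sum of $f_1(x,y)f_2(y,z)f_3(z,x)$ over the $G$-orbits of triples.*

*(i) Let $C(x,y)\subset G$ be equivariant sets, of size at most $m$ on the supports of the $f_i$. The triples with $C(x,y)\cap C(y,z)\cap C(z,x)\neq\emptyset$ contribute at most $m^{3/2}\prod\|f_i\|_2$.*

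*(ii) Suppose $\tau(f_1f_2f_3)\le Cr^s\prod\|f_i\|_2$ for all $r\geq1$ and all such $f_i$ supported in $\{\ell\le r\}$. Then RD holds with exponent $s$ and a constant depending only on $C$ and $s$.*

*Proof.* (i) Translate a common point to $e$. The sum is at most $\operatorname{Tr}(F_1F_2F_3)$, where $F_i(x,y)=f_i(x,y)1_{e\in C(x,y)}$. Moreover $\|F_i\|_{HS}^2\le m\|f_i\|_2^2$.

(ii) By duality, $\|f^2\|_2\le C(2r)^s\|f\|_2^2$ for $f$ supported in $\{\ell\le r\}$. For self-adjoint $f$, iteration gives
$$\|f\|=\lim_j\|f^{2^j}\|_2^{2^{-j}}\le\|f\|_2\prod_{j\ge0}\big(C(2^{j+1}r)^s\big)^{2^{-j-1}}=4^sCr^s\|f\|_2.\qquad\square$$

## 3. Orientations of a cube complex

In Sections 3–5 we assume the hypotheses of Theorem A. Replacing $X$ by the convex hull of $Go$, we may assume it is countable. For $x,y\in G$, write $d(x,y)=d(xo,yo)$.

We use the following standard facts. The metric $d$ counts separating hyperplanes. Any three vertices have a median. Convex sets have gates (nearest-point projections) and satisfy Helly's theorem. The halfspaces containing a vertex $v'$ but not a vertex $v$ form at most $\dim X$ chains. Consequently the interval between $v$ and $v'$ has at most $(d(v,v')+1)^{\dim X}$ vertices.

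An *orientation* chooses one halfspace for each hyperplane, with no consistency requirement. A vertex chooses the halfspaces containing it. Let $\Omega$ be the set of orientations that differ from $o$ on finitely many hyperplanes. Extend $d$ to $\Omega$ by counting disagreements. The group $G$ acts isometrically on $\Omega$, and the stabilizers $G_\omega$ are finite because $\ell$ has finite balls.

**Lemma 2.** *There is $s>0$ such that, uniformly in $\omega,\omega'\in\Omega$ and $r\ge1$, every $f$ supported in $E=\{g:d(\omega,g\omega')\le r\}$ satisfies $\|f\|\lesssim r^s\|f\|_2$. In particular $G$ has RD for $\ell$. For positive trace class operators $\Pi,\Pi'$,*
$$\sum_{g\in E}\operatorname{Tr}(\Pi\lambda_g\Pi'\lambda_g^*)\lesssim r^{2s}\operatorname{Tr}\Pi\operatorname{Tr}\Pi'.\tag{2}$$

*Proof.* First suppose $\omega=\omega'=v$ is a vertex. Choose a representative of each orbit of vertices. Let $C(x,y)$ consist of the $g$ that carry some representative into the interval between $xv$ and $yv$. Then $|C(x,y)|\lesssim(1+d(xv,yv))^{\dim X}$. Since medians exist, Lemma 1 gives the estimate, uniformly in $v$.

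For general $\omega$ and a halfspace $h$, let $n_\omega(h)$ be the finite number of halfspaces chosen by $\omega$ and contained in $h$. Put $\psi_\omega(h)=n_\omega(h)-n_\omega(h^c)$. This is nondecreasing in $h$. If $h\subsetneq h'\subsetneq h''$, then $\psi_\omega(h'')\ge\psi_\omega(h)+1$, because $\omega$ chooses $h'$ or its complement.

By monotonicity, the halfspaces with $\psi_\omega>0$ meet pairwise. Only finitely many of them omit $o$, since each of those contains a chosen halfspace that omits $o$. Let $Y$ be the intersection of these finitely many halfspaces, which is nonempty by Helly's theorem. Let $v$ be the gate of $o$ in $Y$. Every other halfspace with $\psi_\omega>0$ contains $o$ and meets $Y$, so it also contains $v$.

Let $v'$ lie in all halfspaces with $\psi_{\omega'}>0$, and let $g\in E$. If $h$ contains $gv'$ but not $v$, then $\psi_\omega(h)\le0\le\psi_{g\omega'}(h)$. These two numbers differ by at most $2r$. A chain of such halfspaces therefore has at most $4r+2$ members, so $d(v,gv')\lesssim r$. Hence $Eg_0^{-1}\subset\{g:d(v,gv)\lesssim r\}$ for any $g_0\in E$, and the first case applies.

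By duality, $\sum_{g\in E}|\langle\lambda_g\xi,\zeta\rangle|^2\lesssim r^{2s}\|\xi\|^2\|\zeta\|^2$. Diagonalizing $\Pi$ and $\Pi'$ gives (2). $\square$

## 4. The main estimate

**Proposition 3.** *Let $f=f^*$ be supported in $\{\ell\le n\}$, where $n\ge2$. Suppose $\|f\|=1$ and $\|[D,f]\|\le L$, where $L\ge1$. Put $K=L\log^2n$. Then $\|f\|_2\gtrsim K^{-2s}$.*

RD gives $\|f\|_2\gtrsim n^{-s}$, so we may assume that $n$ is large and $L\le n$. Replacing $f$ by $-f$ if necessary, we assume that $1$ is in its spectrum.

Let $S_t$ multiply kernels by $e^{-td(x,y)}$. This kernel is positive definite with unit diagonal, so $S_t$ is a contraction on $B(\ell^2G)$. For $a\in M$ we have $S_t(a)\delta_e=e^{-tD}a\delta_e$.

### Step 1. A spectral projection

Let $\mu$ be the distribution of $f$ with respect to $\tau$. Applying RD to $((1+f)/2)^m$ gives
$$1\lesssim(mn)^{2s}\big(\mu[3/4,1]+(7/8)^{2m}\big).$$
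Taking $m$ to be a large multiple of $\log n$ shows that $\mu[3/4,1]\ge n^{-O(1)}$.

Divide $[1/2,3/4]$ into intervals of length $3w$, where $1/w$ is a sufficiently large multiple of $\log n$. By the pigeonhole principle one of them, say $[\theta_0-2w,\theta_0+w]$, satisfies
$$\mu[\theta_0-2w,1]\le2\mu[\theta_0+w,1].$$
Let $\mu'$ be the restriction of $\mu$ to $[\theta_0-2w,1]$. The weak Hardy–Littlewood maximal inequality gives $\theta\in[\theta_0,\theta_0+w]$ such that $\mu'[\theta-r,\theta+r]\lesssim (r/w)\mu'(\mathbb R)$ for all $r>0$. Put
$$P=1_{[\theta,1]}(f),\qquad P'=1_{[\theta-w,\theta)}(f),\qquad\rho=\tau(P).$$
Then $n^{-O(1)}\le\rho\le4\|f\|_2^2$ and $\tau(P+P')\le\mu'(\mathbb R)\le2\rho$. It suffices to prove that $\rho\gtrsim K^{-4s}$.

Duhamel's formula gives $\|[e^{-tD},f]\|\le tL$. Let $E,E'$ be spectral projections of $f$ for two intervals at distance $r>0$. The standard inequality $\|E'TE\|\le\|[T,f]\|/r$ gives
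$$\|E'e^{-tD}E\|\le\min(1,tL/r).\tag{3}$$
Decompose $P$ and $P'$ dyadically according to distance from $\theta$. A piece at distance about $2^{-i}$ has trace $\lesssim2^{-i}\rho/w$. By (3),
$$\tau(P'S_t(P))\lesssim\frac\rho w\sum_{i,j\ge0}2^{-(i+j)/2}\min\big(1,tL2^{\min(i,j)}\big)\lesssim\frac{L\rho}{w}\,t\log(2+1/t).\tag{4}$$

Choose smooth functions $a,b$ of $f$, with values in $[0,1]$ and $k$-th derivatives $O_k(w^{-k})$, as follows:

- $a=1$ on $[\theta,\infty)$ and $a=0$ on $(-\infty,\theta-w/4]$;
- $b=0$ on $[\theta-w/2,\infty)$ and $b=1$ on $(-\infty,\theta-w]$.

Then $aP=P$, $ab=0$, and $1-P=b+c$ with $0\le c\le P'$.

### Step 2. Random unitaries

Let $N$ be a large integer and $\varepsilon=\pi/N$. For an arbitrary orientation $\eta=(\eta_\alpha)$ and a set $B$ of hyperplanes, let $u_{\eta,B}$ be multiplication by
$$x\mapsto\exp\Big(i\varepsilon\sum_{\alpha\in B}\big(1_{\eta_\alpha}(xo)-1_{\eta_\alpha}(o)\big)\Big).$$
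For each $x$ the sum is finite.

Choose the $\eta_\alpha$ independently and uniformly. Independently of $\eta$, give the hyperplanes i.i.d. colours from a finite set. To the colour class $B_i$ associate the unitary
$$u_i=e^{i\varepsilon\kappa_i}u_{\eta,B_i},$$
where the $\kappa_i$ are independent uniform elements of $\mathbb Z/2N$. Note that $u_i^{2N}=1$.

The random phases make the joint law of the functions $u_i$ invariant under $G$. Thus the $u_i$ and $M$ lie in the finite von Neumann algebra of equivariant random operators, that is, the crossed product. Its trace is $\tau(T)=\mathbb E\,T(e,e)$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ below refer to this trace.

Two symmetries will be useful. Merging two colours corresponds to multiplying their unitaries. Reversing $\eta$ on $B_i$ and negating $\kappa_i$ replaces $u_i$ by $u_i^*$, and preserves the joint law, even conditionally on the colouring.

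In Steps 2 and 3, $u$ and $v$ are the unitaries of two different colours, with probabilities $p$ and $q$.

**Lemma 4.** *One can choose $N=n^{O(1)}$ with $N\ge nK/\rho$, and then $p_*=n^{-O(1)}$ with $p_*\le n^{-5}$, so that*
$$\|aubva\|_2^2\lesssim K^2pq\,\varepsilon^4\rho,\tag{5}$$
$$\|au^jbua\|_2^2\lesssim K^2p\,\varepsilon^2\rho\qquad(p\le2p_*,\ j\in\mathbb Z).\tag{6}$$

*Proof.* For $x\in G^4$ put $d_{ij}=d(x_i,x_j)$, $R=1+d_{12}+d_{23}+d_{34}+d_{41}$ and
$$W(x)=b(x_1,x_2)\,a^2(x_2,x_3)\,b(x_3,x_4)\,a^2(x_4,x_1).$$
Here $a^2(\cdot,\cdot)$ is the kernel of the operator $a^2$. For an invariant function $F=O(R^3)$, let $\langle F\rangle$ be the sum of $WF$ over the $G$-orbits in $G^4$. We need two facts.

First, $\sum|W|R^3\le n^{O(1)}$, where the sum is over orbits. By Jackson's theorem, $a^2$ and $b$ are within $O_k((mw)^{-k})$ of polynomials of degree $m$ in $f$. Those polynomials are supported in $\{\ell\le mn\}$. Hence each fixed polynomially weighted $\ell^2$-norm of $a^2$ and $b$ is at most $n^{O(1)}$. By RD, the kernels $(1+d)^3|a^2(x,y)|$ and $(1+d)^3|b(x,y)|$ have operator norm at most $n^{O(1)}$, which proves the claim.

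Second, $\langle F\rangle=0$ if $F$ does not depend on one of the four points. Indeed, summing over that point produces an entry of $a^2b$ or $ba^2$, and both operators vanish.

Expanding the trace and using the second fact gives
$$\|aubva\|_2^2=\Big\langle\mathbb E\Big[\big(u(x_1)\overline{u(x_4)}-1\big)\big(v(x_2)\overline{v(x_3)}-1\big)\Big]\Big\rangle.$$
The same formula holds with $(u^j,u)$ in place of $(u,v)$.

Let $m(x)$ count the hyperplanes that separate both $x_1o$ from $x_4o$ and $x_2o$ from $x_3o$. Put
$$\Lambda=\langle d_{14}d_{23}\rangle,\qquad\Lambda'=\langle m\rangle.$$
These numbers do not depend on $N$, $p$ or $q$.

*Two colours.* Given the colouring, the expectation is $(1-\cos^k\varepsilon)(1-\cos^{k'}\varepsilon)$. Here $k$ counts hyperplanes of the first colour that separate the pair $(1,4)$, and $k'$ counts those of the second colour that separate $(2,3)$. This product equals $kk'(\varepsilon^4/4+O(R\varepsilon^6))$, and $\mathbb E\,kk'=pq(d_{14}d_{23}-m)$. Therefore
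$$\|aubva\|_2^2=\tfrac14pq\,\varepsilon^4(\Lambda-\Lambda')+O\big(pq\,\varepsilon^6n^{O(1)}\big).\tag{7}$$

*One colour.* For each hyperplane fix one of its halfspaces $h$, and put $\sigma=1_h(x_1o)-1_h(x_4o)$ and $\sigma'=1_h(x_2o)-1_h(x_3o)$. Call the hyperplane relevant if $(\sigma,\sigma')\ne(0,0)$. The probability that at least two relevant hyperplanes have our colour is $O(p^2R^2)$. If none does, the product vanishes. If exactly one does, averaging over its orientation gives
$$|\sigma\sigma'|(1-\cos j\varepsilon)(1-\cos\varepsilon)-\sigma\sigma'\sin j\varepsilon\sin\varepsilon.$$
Summed over all hyperplanes, $|\sigma\sigma'|$ gives $m$, and $\sigma\sigma'$ gives $\frac12(d_{13}+d_{24}-d_{12}-d_{34})$. The bracket of the latter vanishes by the second fact. Therefore
$$\|au^jbua\|_2^2=p(1-\cos j\varepsilon)(1-\cos\varepsilon)\Lambda'+O\big(p^2n^{O(1)}\big).\tag{8}$$

The left sides of (7) and (8) are nonnegative. Letting $N\to\infty$ in (7), and $p\to0$ in (8) with $j=1$, gives the key inequality
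$$0\le\Lambda'\le\Lambda.$$
Let $\tilde a$ have kernel $d(x,y)a^2(x,y)$. Dividing (3) by $t$ and letting $t\to0$, we get
$$\Lambda=\tau(b\tilde ab\tilde a)\le\|b\tilde a\|_2^2=\|bDa^2\delta_e\|^2\le(4L/w)^2\|a^2\|_2^2\lesssim K^2\rho.$$
Finally, take $N$ and then $1/p_*$ to be large enough fixed powers of $n$ to absorb the errors in (7) and (8). $\square$

Fix these $N$ and $p_*$. We have $\mathbb E(u^jPu^{-j})=S_t(P)$, where $e^{-t}=1-p+p\cos j\varepsilon$. Thus (4) gives
$$\|c^{1/2}u^{\pm j}P\|_2^2\le\|P'u^{\pm j}P\|_2^2\lesssim Kp(j\varepsilon)^2\rho\tag{9}$$
in both of the following cases:

- $j=1$ and $p\ge p_*$;
- $1\le j\le2N$ and $p_*\le p\le2p_*$.

### Step 3. An approximate representation

For a unitary $z$, define the contraction $U[z]=(PzP)^N$. Note that $U[z^*]=U[z]^*$.

**Lemma 5.** *For $p,q\ge p_*$:*

*(a) $\tau(P-U[u]^*U[u])\lesssim p\rho/n$;*

*(b) $\|U[uv]-U[u]U[v]\|_1\lesssim K\sqrt{pq}\,\rho$;*

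*(c) $\|U[u]-U[u]^*\|_2^2\lesssim K^2p\rho$.*

*Proof.* (a) By telescoping, the trace is at most $N\|(1-P)uP\|_2^2$. Use (9) for the part $P'$ and (3) for the part $1-P-P'$. This bounds the trace by $O(NKp\varepsilon^2)$, and $N\ge nK/\rho$.

(b) We have
$$PuvP-PuPvP=P(aubva)P+(Puc^{1/2})(c^{1/2}vP).$$
By Cauchy–Schwarz, (5) and (9), this has $L^1$-norm $\lesssim K\sqrt{pq}\,\varepsilon^2\rho$. Since $uv=vu$, the commutator $[PuP,PvP]$ satisfies the same bound. One passes from $U[uv]$ to $U[u]U[v]$ by $N$ replacements and at most $N^2$ interchanges of adjacent factors. All factors are contractions, so (b) follows.

(c) Write $U=U[u]$ and $e(p)=\tau(P-U^2)$. This is real, by the symmetry $u\mapsto u^*$. We have
$$2e(p)=\|P-U^2\|_2^2+\tau(P-U^{*2}U^2),\tag{10}$$
and by (a) the last term lies between $0$ and $O(p\rho)$.

First let $p_*\le p\le2p_*$. Since $u^{2N}=1$,
$$P-U^2=\sum_{j=1}^{2N-1}Pu^j(c+b)uP\,(PuP)^{2N-1-j}=Z_c+Z_b.$$
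By (9), $\|Z_c\|_1\lesssim Kp\rho$. By (6), $\|Z_b\|_2\lesssim K\sqrt{p\rho}$. Also
$$\|P-U^2\|_2^2\le2\|Z_c\|_1+\|P-U^2\|_2\|Z_b\|_2.$$
Hence $e(p)\lesssim K^2p\rho$ in this range.

Next take $q=p$. By (b), $U[uv]^2$ is within $O(Kp\rho)$ of $U[u]^2U[v]^2$ in $L^1$. Given the colouring, $U[u]^2$ and $U[v]^2$ are independent. By symmetry, their conditional means $A$ and $A'$ are self-adjoint contractions supported on $P$. Since $\tau((P-A)(P-A'))\ge0$, we have $\tau(P-AA')\le\tau(P-A)+\tau(P-A')$. Thus
$$e(2p)\le2e(p)+O(Kp\rho).$$
Any $p\ge p_*$ is reached from $[p_*,2p_*]$ by $O(\log n)$ doublings. So $e(p)\lesssim(K^2+K\log n)p\rho\lesssim K^2p\rho$ for all $p\ge p_*$.

Now (c) follows from (10), (a) and the identity $U-U^*=(P-U^*U)U+U^*(U^2-P)$. $\square$

### Step 4. Fourier transform

Put $p=c_0K^{-2}$, where $c_0$ is a small constant. For large $n$ we have $p\ge p_*$. Write $U_\eta(B)=U[u_{\eta,B}]$.

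Choose the following independently: uniform orientations $\eta$ and $\eta'$, and random sets $B$ and $B'$ that contain each hyperplane independently with probabilities $1/2$ and $4p$. Assign colours as follows.

- Colour 0 is $B\setminus B'$.
- Colours 1 and 2 are the parts of $B'\cap B$ where $\eta$ and $\eta'$ agree and disagree, respectively.
- Colours 3 and 4 are the corresponding parts of $B'\setminus B$.

The remaining hyperplanes get a colour that is not used. This colouring is independent of $\eta$, and colours 1–4 each have probability $p$.

Write $U_i=U[u_i]$, and write $T\approx T'$ if $\|T-T'\|_2^2\lesssim(\sqrt{c_0}+1/n)\rho$. For contractions, $\|T-T'\|_2^2\le2\|T-T'\|_1$. Lemma 5 therefore gives
$$U[u_0u_1u_2]^*\,U[u_0u_3u_4]\approx U_2^*U_1^*U_3U_4\approx U_2^*U_1U_3U_4^*\approx U[u_1u_2^*u_3u_4^*].$$
Up to the common sign $(-1)^{\kappa_1+\dots+\kappa_4}$, the two ends of this chain are $U_\eta(B)^*U_\eta(B\triangle B')$ and $U_{\eta'}(B')$. The latter does not depend on $\eta$ or $B$. Define
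$$\Phi(B')=\mathbb E_{\eta,B}\big[U_\eta(B)^*U_\eta(B\triangle B')\big].$$
For small $c_0$ and large $n$, Jensen's inequality and Lemma 5(a) yield
$$\mathbb E\,\|\Phi(B')\delta_e\|^2\ge\rho/2.\tag{11}$$

The sets of hyperplanes form a compact group under $\triangle$, and $B$ is Haar distributed. The characters are indexed by $\omega\in\Omega$: we have $\chi_\omega(B)=(-1)^k$, where $k$ counts the hyperplanes of $B$ on which $\omega$ differs from $o$. Put
$$V_{\eta,\omega}=\mathbb E_B\big[\chi_\omega(B)U_\eta(B)\big],\qquad\Pi_\omega=\mathbb E_\eta\big[V_{\eta,\omega}^*V_{\eta,\omega}\big]\ge0.$$
Parseval's identity gives, in the weak operator topology,
$$\Phi(B')=\sum_\omega\chi_\omega(B')\Pi_\omega,\qquad\sum_\omega\Pi_\omega=\Phi(\emptyset)\le P.$$

From the definitions,
$$U_{g\eta}(gB)=\chi_{go}(gB)\,\lambda_gU_\eta(B)\lambda_g^*,\qquad\chi_{g\omega}(gB)=\chi_{go}(gB)\chi_\omega(B).$$
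Hence $\Pi_{g\omega}=\lambda_g\Pi_\omega\lambda_g^*$.

Let $\sum'_\omega$ denote summation over representatives of $G$-orbits in $\Omega$, with weights $1/|G_\omega|$. Then
$${\sum_\omega}'\operatorname{Tr}\Pi_\omega=\sum_\omega\langle\Pi_\omega\delta_e,\delta_e\rangle\le\rho.\tag{12}$$
Put
$$T_\omega=\mathbb E\big[\chi_\omega(B')\Phi(B')\big]=\sum_{\omega'}(1-8p)^{d(\omega,\omega')}\Pi_{\omega'}.$$
Since $\sum_\omega|\langle\Pi_\omega\xi,\zeta\rangle|\le\|\xi\|\|\zeta\|$, Fubini's theorem and equivariance turn (11) into
$$\rho/2\le\sum_\omega\langle\Pi_\omega\delta_e,T_\omega\delta_e\rangle={\sum_\omega}'\sum_{\omega'}(1-8p)^{d(\omega,\omega')}\operatorname{Tr}(\Pi_\omega\Pi_{\omega'}).$$
By (12), the terms with $d(\omega,\omega')>1/p$ contribute at most $e^{-8}\rho$. By (2) and (12), the other terms contribute at most
$${\sum_\omega}'{\sum_{\omega'}}'\sum_{g:\,d(\omega,g\omega')\le1/p}\operatorname{Tr}(\Pi_\omega\lambda_g\Pi_{\omega'}\lambda_g^*)\lesssim p^{-2s}\rho^2.$$
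Thus $\rho\gtrsim p^{2s}\gtrsim K^{-4s}$. This proves Proposition 3. $\square$

## 5. Proof of Theorem A

Let $f=f^*\in\mathbb C[G]$ satisfy $L_\ell(f)\le1$. Then $\|\ell f\|_2=\|[D,f]\delta_e\|\le1$. Put
$$f_k=S_{2^{-k-1}}f-S_{2^{-k}}f,\qquad k\ge1.$$
We have $\|f_k\|_2\le2^{-k}$. Also $L_\ell(f_k)\le2$, because $S_t$ commutes with $[D,\cdot]$.

On $\{\ell>4^k\}$ both multipliers are at most $e^{-\sqrt\ell/2}$. By RD, deleting this part of $f_k$, or of $S_{2^{-k}}f$, costs $O(2^{-k})$ both in norm and in $L_\ell$.

Let $\delta$ be the norm of the truncation of $f_k$ to $\{\ell\le4^k\}$. If $\delta>0$, Proposition 3 gives
$$2^{-k}/\delta\gtrsim\big(k^2\max(1,1/\delta)\big)^{-2s}.$$
Hence $\delta\lesssim2^{-\gamma k}$, where $\gamma=1/(2s+2)$.

Let $f^{(k)}$ be the truncation of $S_{2^{-k}}f$ to $\{\ell\le 4^k\}$. Summing the estimates and using linearity, we obtain
$$\|f-f^{(k)}\|\lesssim2^{-\gamma k}L_\ell(f)\qquad\text{for all }f\in\mathbb C[G].\tag{13}$$

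Now let $\ell'$ be a length function at bounded distance from $\ell$. Suppose $f(e)=0$ and $L_{\ell'}(f)\le1$. Then $\|f\|_2\lesssim1$ and $L_\ell(f)\lesssim1+\|f\|$, with constants that also depend on $\ell'$. For fixed $k$, the elements $f^{(k)}$ lie in a bounded subset of a finite-dimensional space. Applying (13) with one large $k$ bounds $\|f\|$ uniformly. Letting $k\to\infty$ then gives (1). $\square$

## 6. Proof of Theorem B

We use a graphical small cancellation group whose relators are expanders. Each relator has a symmetry group whose order is polynomial in its diameter.

RD was proved for classical $C'(1/10)$ groups in [AD], and for certain graphical groups containing expanders in [AF]. We need the precise dependence on the symmetry groups, so we give a full proof. Expander relators are also used in [Yu], to construct projections of prescribed trace.

### 6.1. The group

For odd $m$, let $Y_m$ be the Cayley graph of $SL_2(\mathbb Z/m)$ with generators $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. These 4-regular graphs form an expander family, by Selberg's theorem [Lu, Ch. 4]. For prime $p$, the girth of $Y_p$ is comparable to $\log p$ [Ma].

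Choose large primes $p_n$ such that $t_n=\lfloor\operatorname{girth}(Y_{p_n})/100\rfloor$ is strictly increasing. Choose primes $q_n\in[t_n^5,2t_n^5]$, so that $q_n<p_n$. Put $\Theta_n=Y_{p_n}$ and $X_n=Y_{p_nq_n}$. Then $X_n\to\Theta_n$ is a regular covering with deck group $H_n\cong SL_2(\mathbb Z/q_n)$. For some constant $\beta\ge1$,
$$|H_n|\asymp t_n^{15},\qquad\operatorname{diam}X_n\lesssim t_n,\qquad|\Theta_n|\le\beta^{t_n}.$$

A *labelling* assigns letters of $S\sqcup S^{-1}$ to oriented edges, with inverse letters for opposite orientations. It is *reduced* if the edges leaving each vertex have distinct labels. The next lemma is a version for subtrees of Osajda's labelling theorem [Os], and follows his method.

**Lemma 6.** *There is a reduced labelling of $\bigsqcup\Theta_m$ over a finite set $S$ with the following property. If $T\subset\Theta_n$ is a subtree with $t_n$ edges, then the inclusion is the only label-preserving map $T\to\bigsqcup\Theta_m$.*

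*Proof.* Let $Q=2|S|\ge(800\beta)^2$. Having labelled $\Theta_1,\dots,\Theta_{n-1}$, label the edges of $\Theta_n$ independently and uniformly. We attach bad events to certain subtrees $T\subset\Theta_n$.

If $T$ has two edges, the bad event is that its labelling is not reduced. This has probability $1/Q$.

If $T$ has $t=t_m$ edges with $m\le n$, the bad event is that there is an injective label-preserving map $T\to\Theta_m$ sending no edge to itself. There are at most $(4\beta)^t$ candidate maps. Each imposes at least $t/2$ independent equations on the labels. Indeed, for $m=n$ the equations link the edges in paths and in cycles of length at least two. So the probability is at most $(4\beta Q^{-1/2})^t$.

Thus an event involving $t$ edges has probability at most $200^{-t}$. Give it weight $100^{-t}$. At most $16^t$ subtrees with $t$ edges contain a given edge, so the events involving that edge have total weight less than $1/2$. For an event involving $t$ edges, the product of $1-\text{weight}$ over its neighbours is therefore at least $2^{-t}$. The Lovász local lemma gives a labelling that avoids all bad events.

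It remains to check the stated property. By reducedness, label-preserving maps are locally injective. They are therefore injective on trees with fewer edges than the girth of the target. A label-preserving map that sends an edge to itself is the inclusion. This settles maps $T\to\Theta_n$. For a map $T\to\Theta_m$ with $m<n$, restrict to a subtree with $t_m$ edges. For $m>n$, invert the map. $\square$

Lift this labelling to the $X_n$, and put
$$G=\big\langle S\mid\text{labels of simple closed paths in }\textstyle\bigsqcup X_n\big\rangle.$$
A *piece* is a reduced path whose label has two occurrences in $\bigsqcup X_n$ that are not related by a label-preserving automorphism. By Lemma 6, pieces in $X_n$ have length less than $t_n\le\operatorname{girth}(X_n)/100$. So the $Gr'(1/100)$ condition holds. By [GS, Lemmas 2.15 and 2.4]:

- Each $X_n$ embeds isometrically in the Cayley graph of $G$, preserving labels, with convex image.
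- Each closed path bounds a van Kampen diagram in which every face is labelled by a simple closed path of some $X_n$ and every interior arc is a piece. We call such a diagram *reduced*.

Regard $X_n$ as a subgraph containing $e$. Deck transformations preserve labels, so $H_n$ becomes a subgroup of $G$ that stabilizes $X_n$. Call the translates $Z=gX_n$ *copies*, and put $t(Z)=t_n$. Each face of a reduced diagram maps into a copy, which we call its copy.

Suppose $X_n\cap gX_m$ has more than $t_n$ vertices. It is convex, so it contains a subtree with $t_n$ edges. Projecting to $\Theta_n$ and $\Theta_m$ and applying Lemma 6 gives $m=n$ and $g\in H_n$. Thus $H_n$ is the full stabilizer of $X_n$, and
$$|Z\cap Z'|\le\min(t(Z),t(Z'))\quad\text{for distinct copies }Z,Z'.\tag{14}$$

### 6.2. Triangles

Call a copy $Z$ *long* on a geodesic if it contains at least $t(Z)$ of its edges. By convexity these edges are consecutive. By (14), different long copies have different first edges. So a geodesic of length $r$ has at most $r$ long copies.

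**Lemma 7.** *In a reduced diagram for a geodesic triangle, the copy of every face is long on at least two sides.*

*Proof.* We use Strebel's curvature count. The boundary of each disc component of the diagram consists of at most three subpaths of the sides.

Consider a component with at least two faces, and suppress its vertices of degree two. Let $e(\Pi)$ and $i(\Pi)$ count the exterior and interior arcs of a face $\Pi$. Euler's formula gives
$$\sum_\Pi\big(6-2e(\Pi)-i(\Pi)\big)\ge6.$$
If $e=0$, then $i>100$. If $e\ge2$, then $i\ge e$. If $e=1$ and the exterior arc lies in a single side, then that arc has length at most $|\partial\Pi|/2$, so $i>50$. All these terms are nonpositive. At most three other terms remain, and each is at most $3$. Hence every face has $i\le9$. This also holds for components with a single face.

So at least $0.91|\partial\Pi|$ edges of $\Pi$ are exterior. Each side is geodesic, so it contains at most $|\partial\Pi|/2$ of them. Two sides therefore each contain at least $0.2|\partial\Pi|$ of them, which exceeds $t(Z)$ for the copy $Z$ of $\Pi$. $\square$

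Choose geodesics $[x,y]$ equivariantly for ordered pairs. Let $C(x,y)$ consist of the vertices of $[x,y]$ and of all intersections of two distinct copies that are long on $[x,y]$. By (14), $|C(x,y)|\le3r^3$ when $[x,y]$ has length at most $r$, for $r\ge1$.

**Lemma 8.** *For every triple $(x,y,z)$, one of the following holds.*

*(I) $C(x,y)\cap C(y,z)\cap C(z,x)\ne\emptyset$.*

*(II) After a cyclic permutation, there are a copy $Z$ long on $[y,z]$ and $[z,x]$, and vertices $a,b\in Z\cap[x,y]$, with $a\in C(z,x)$ and $b\in C(y,z)$.*

*Proof.* First suppose that some copy $Z$ is long on two sides and meets the third, say $[x,y]$. Let $a$ and $a'$ be the vertices of $Z$ closest to $x$ on $[x,y]$ and $[z,x]$ respectively. Join them by a geodesic in $Z$, and take a reduced diagram for the resulting triangle $x,a,a'$.

The copy $Z$ contains no edge of the two sides at $x$. By (14), no other copy is long on the third side. By Lemma 7, the copy of every face therefore differs from $Z$ and is long on both sides at $x$.

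If $a\in[z,x]$, then $a\in C(z,x)$. Otherwise the last edge of the side from $x$ to $a$ lies on no other side, so it lies in a face. Then $a\in Z\cap Z'$ for some $Z'\neq Z$ long on $[z,x]$, and again $a\in C(z,x)$. The same argument at $y$ gives $b$. So (II) holds.

Now suppose there is no such copy. Take a reduced diagram for the whole triangle. Let $D_x$ be the union of the closed faces whose copy is long on both sides at $x$, together with the common vertices and edges of those two sides. Define $D_y$ and $D_z$ likewise.

By Lemma 7, these three subcomplexes cover the diagram. We have $x\in D_x$, and by our supposition the side $[x,y]$ lies in $D_x\cup D_y$. The same holds at the other corners and sides. The diagram is contractible, so the Knaster–Kuratowski–Mazurkiewicz lemma gives a vertex in $D_x\cap D_y\cap D_z$.

This vertex lies either on $[x,y]$ or in two copies long on $[x,y]$. In the second case the copies are distinct, because only one of them meets $[y,z]$. So the vertex lies in $C(x,y)$. By symmetry, (I) holds. $\square$

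### 6.3. Rapid decay

Let $M_n$ be the least constant such that, for every $f$, the matrix $(f(a,b))_{a,b\in X_n}$ has norm at most $M_n\|f\|_2$. We claim that
$$M_n\lesssim t_n^{15/2}.\tag{15}$$
It suffices to consider $f\ge0$ with $\|f\|_2=1$. Split the matrix as $F_0+F_1$, where $F_0$ contains the entries at distance less than $t_n$.

By convexity and (14), an element of length at least $t_n$ equals $a^{-1}b$ for at most $|H_n|$ pairs in $X_n$. Thus $\|F_1\|\le\|F_1\|_{HS}\le|H_n|^{1/2}$.

The triangles contributing to $F_0^*F_0$ lie in $X_n$ and have perimeter less than its girth. So their three sides share a vertex. Apply Lemma 1(i) to the vertex sets of the geodesics. By duality, $F_0^*F_0$ is dominated entrywise by the matrix of a function of $\ell^2$-norm at most $(2t_n)^{3/2}$. Hence
$$M_n\le|H_n|^{1/2}+(2t_n)^{3/4}M_n^{1/2},$$
which proves (15).

Now let $f_1,f_2,f_3\ge0$ be supported in the ball of radius $r$, with $\|f_i\|_2=1$. By Lemma 1(i), triples of type (I) contribute $O(r^{9/2})$ to $\tau(f_1f_2f_3)$.

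For type (II), let $a,b\in X_n$ and define three kernels:

- $F_{ab}$ is $f_1(x,y)$, restricted to pairs with $a,b\in[x,y]$.
- $F'_{n,b}$ is $f_2(y,z)$, restricted to pairs for which $X_n$ is long on $[y,z]$ and $b\in C(y,z)$.
- $F''_{n,a}$ is $f_3(z,x)$, restricted to pairs for which $X_n$ is long on $[z,x]$ and $a\in C(z,x)$.

There are $|H_n|$ translations that carry a given copy of $X_n$ to $X_n$. So each of the three cyclic versions of (II) contributes at most
$$\sum_{n:\,t_n\le r}\frac1{|H_n|}\sum_{a,b\in X_n}\|F_{ab}\|_{HS}\,\|F'_{n,b}\|_{HS}\,\|F''_{n,a}\|_{HS}.$$
The first factor is a function of $a^{-1}b$ with $\ell^2$-norm at most $r+1$. Counting long copies and points of $C(y,z)$ gives
$$\sum_n\frac1{|H_n|}\sum_{b\in X_n}\|F'_{n,b}\|_{HS}^2\le3r^4,$$
and likewise for $F''$. By (15) and Cauchy–Schwarz, the contribution is $O(r^{15/2+1+4})$. Lemma 1(ii) now gives rapid decay:
$$\|f\|\lesssim r^{25/2}\|f\|_2\quad\text{for $f$ supported in the ball of radius }r.\tag{16}$$

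### 6.4. No length function is metric

Fix $n$. For each translate $Z$ of $X_n$, let $\xi_Z=|X_n|^{-1/2}1_Z$. Define $V:\ell^2(G/H_n)\to\ell^2(G)$ by $V\delta_Z=\xi_Z$. Then $V^*V=1+J$, where $J$ has zero diagonal and off-diagonal entries $|Z\cap Z'|/|X_n|$.

Put $h(g)=|X_n\cap gX_n|/|X_n|$ for $g\notin H_n$, and $h=0$ on $H_n$. The operator $h$ acts on right $H_n$-invariant functions as $|H_n|J$. Its support has radius $O(t_n)$. Since $\sum_gh(g)\le|X_n|$, (14) gives $\|h\|_2^2\le t_n$. By (16),
$$\|J\|\lesssim t_n^{25/2+1/2-15}=t_n^{-2}.\tag{17}$$

The operator $T_n=VV^*$ is invariant and has finite propagation, so it belongs to $\mathbb C[G]$. It is positive, and
$$1\le\|T_n\|\lesssim1,\qquad\tau(T_n)=1/|H_n|.$$

Let $\varphi$ be any real 1-Lipschitz function on the Cayley graph, and let $m_Z$ be its mean on $Z$. Define $V'\delta_Z=(\varphi-m_Z)\xi_Z$. Then
$$[\varphi,T_n]=V'V^*-VV'^*.$$
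The diagonal entries of $V'^*V'$ are the variances of $\varphi$ on the copies. They are bounded by the Poincaré inequality for expanders. The off-diagonal entries are dominated in absolute value by those of $(\operatorname{diam}X_n)^2J$. By (17), $\|V'\|\lesssim1$. Thus
$$\|[\varphi,T_n]\|\lesssim1,\quad\text{uniformly in $n$ and }\varphi.$$

Let $\ell$ be a length function on a countable group containing $G$. On each left coset of $G$, it is Lipschitz with constant at most $\max_S\ell$. The operators $T_n$ preserve these cosets. So $f_n=T_n-\tau(T_n)$ satisfies
$$f_n(e)=0,\qquad\sup_nL_\ell(f_n)<\infty,\qquad\|f_n\|\ge1/2,\qquad\|f_n\|_2\to0.$$
No subsequence converges in norm, so (1) fails.

Finally, the primes and labellings can be found successively by finite searches, so $G$ can be taken to be recursively presented. By Higman's theorem, it embeds in a finitely presented group. $\square$

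## 7. An amenable counterexample

**Proposition C.** *The lamplighter group $(\mathbb Z/2)\wr\mathbb Z$ has a word length that is not metric.*

*Proof.* Place the lamps on the edges of $\mathbb Z$. Use the generators that move one step and either switch or leave the lamp just crossed. For an element with position $k$, let $[m_-,m_+]$ be the smallest interval containing $0$, $k$ and all lit edges. Its length is $2(m_+-m_-)-|k|$.

Let $P_n\in\mathbb C[G]$ be the projection that averages over the subgroup of lamps in $[0,n]$. It has trace $2^{-n}$. On each left coset of this subgroup, $P_n$ is the projection onto the constants. So the norm of $[D,P_n]$ on that coset is the standard deviation of $\ell$ there; compare [AK, §3].

On such a coset, $k$ and $m_-$ are constant. The value $m_+$ falls at least $j$ below its maximum with probability at most $2^{-j}$. Hence $\sup_nL_\ell(P_n)<\infty$, and (1) fails as in Section 6.4. $\square$

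This group acts on a product of two trees. A vertex of the first tree records the position and the lamps to its left, and a vertex of the second records the position and the lamps to its right. The stabilizers are finite but of unbounded order, and $d(o,go)=2(m_+-m_-)$ has finite balls. The same projections show that the conclusion of Theorem A fails for this action.
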